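# Exact thresholds and saturation of signal propagation in unidirectionally coupled Duffing oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse a chain of monostable Duffing oscillators with one-way coupling, driven at its first site. Its propagation threshold and limiting amplitude have so far been obtained by keeping a single harmonic. We treat the full equations and find the exact coupling below which every bounded signal dies out. Under explicit conditions on the parameters, we prove that the amplitudes obey an exact scalar recursion and that, above threshold, the response converges exponentially along the chain to a unique travelling wave. Below resonance this threshold does not depend on the forcing amplitude, which corrects the published criterion. For weak sinusoids, outside a discrete set of frequencies, the amplification threshold is set by the most resonant odd harmonic. We also treat regular and random two-dimensional lattices.

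**Keywords:** coupled Duffing oscillators, unidirectional coupling, signal amplification, travelling waves.

## I. Introduction

Many sensors, circuits and neural pathways receive a weak periodic input and pass it through a succession of nonlinear units. One wants to know whether the input survives, and how large and how distorted it becomes. For a single unit these are questions about resonance. In a long array they are more delicate, since an effect that is negligible in one unit can be multiplied at every later stage.

One-way coupling is a simple way to obtain gain. It induces oscillations in rings of bistable elements [1], enhances Hopf bifurcations in feedforward networks [2,3], and underlies directional amplification in cavity arrays [4]. Rigorous results on the waves generated by forcing such a chain are few. Lanford and Mintchev [5] proved stability of waves in a chain of phase oscillators under hypotheses that they supported numerically. Fernandez and Mintchev [6] proved wave generation in an explicitly solvable, piecewise affine model. Stewart and Wood [7] studied chains that copy the periodic orbit of a pattern generator.

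The closest work is that of Rajamani and Rajasekar [8], who considered the Duffing chain (1) below. Keeping only the forcing frequency, they obtained

$$A_n^2\left[\left(\omega_0^2-\omega^2+\tfrac34\beta A_n^2\right)^2+d^2\omega^2\right]=\delta^2A_{n-1}^2$$

and its fixed points

$$A_{L\pm}^2=\frac{4}{3\beta}\left(\omega^2-\omega_0^2\pm\sqrt{\delta^2-d^2\omega^2}\right).$$

They concluded that propagation is undamped when $\delta>\delta_u=f/A_1$ and damped otherwise. Their derivation does not control the discarded harmonics, and we know of no later treatment that does.

Our aim is to settle these questions for the unapproximated equations. Put

$$P(\nu)=\omega_0^2-\nu^2+id\nu,\qquad P_k=P(k\omega),$$

$$\delta_*=\min_{\nu\ge0}|P(\nu)|,\qquad \delta_w=\min_{k\ \mathrm{odd}}|P_k|,\qquad \delta_c=|P_1|.$$

Then $\delta_*\le\delta_w\le\delta_c$, and we prove the following.

1. All bounded signals die out, from all initial conditions, if and only if $\delta\le\delta_*$ (Theorem 1).
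2. In an explicit parameter region, which contains the basic example of [8], the response converges along the chain to a unique travelling wave when $\delta>\delta_c$. Its amplitude is $A_{L+}$ up to an explicit error. Below resonance the threshold is exactly $\delta_c$, not $\delta_u$ (Theorem 2).
3. For weak sinusoids the amplification threshold is $\delta_w$, apart from a discrete set of low frequencies. The chain can lose the input frequency and transmit one of its harmonics instead, at a coupling far below $\delta_c$ (Theorem 3).

The tools are classical. Lemma 1 is an energy argument of the kind long used for one Duffing oscillator; see [9] for related criteria. Lemma 2 is a multiplier estimate in the spirit of Popov's criterion and of string stability [10]. Error bounds for harmonic balance in a fixed system go back to Urabe [11] and to Mees and Bergen [12]. To make such bounds uniform in the length of the chain we use Hadamard's graph transform under a spectral gap, as for inertial manifolds [13]. Theorem 3 uses the Lyapunov–Perron method.

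## II. Coupled Duffing oscillators in one dimension

The system is

$$\ddot x_n+d\dot x_n+\omega_0^2x_n+\beta x_n^3=\delta x_{n-1},\qquad n=1,2,\dots, \tag{1}$$

with all parameters positive. Except in Theorem 1, $\delta x_0=f\cos\omega t$. We always let $t\to\infty$ first and $n\to\infty$ afterwards. The letters $c$ and $C$ denote positive constants.

### A. Theoretical treatment

We begin with two estimates for one oscillator with a bounded continuous input $u$:

$$\ddot x+d\dot x+\omega_0^2x+\beta x^3=u. \tag{2}$$

**Lemma 1.** *Let $X$ solve (2), with $X$ and $\xi=\dot X/d$ bounded and*

$$\sup_t\ \beta\left(\xi^2+3X\xi-\tfrac34X^2\right)<\omega_0^2. \tag{3}$$

*Every solution $x$ with input $u+w$ satisfies*

$$\limsup_{t\to\infty}\left(|x-X|+|\dot x-\dot X|\right)\le C\limsup_{t\to\infty}|w|.$$

*In particular, taking $X=u=0$, bounded inputs give bounded motions.*

*Proof.* Let $z=x-X$ and

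$$V=\tfrac12\dot z^2+\tfrac d2z\dot z+\left(\tfrac{d^2}4+\tfrac{\omega_0^2}2\right)z^2+\beta z^2\left(\tfrac32X^2+Xz+\tfrac14z^2\right).$$

The last bracket is nonnegative, so $c(\dot z^2+z^2)\le V\le C(\dot z^2+z^2+z^4)$. Differentiation gives

$$\dot V=\left(\dot z+\tfrac d2z\right)w-\tfrac d2\dot z^2-\tfrac d2z^2\left[\omega_0^2-\beta\left(\xi^2+3X\xi-\tfrac34X^2\right)+\beta\left(z+\tfrac32X-\xi\right)^2\right].$$

By (3), the square bracket is at least $c(1+z^2)$. Hence $\dot V\le-cV+C|w|\sqrt V$, and the claim follows. ∎

Define the root-mean-square amplitude $r(x)=\limsup_{T\to\infty}\big(T^{-1}\int_0^Tx^2dt\big)^{1/2}$, and let

$$g(y)=\min_{\nu\ge0}|y-\nu^2+id\nu|=\begin{cases}y,&0<y\le d^2/2,\\ d\sqrt{y-d^2/4},&y\ge d^2/2,\end{cases}\qquad \psi(r)=r\,g(\omega_0^2+\beta r^2).$$

Both functions are strictly increasing, and $\delta_*=g(\omega_0^2)$.

**Lemma 2.** *Every solution of (2) satisfies $\psi(r(x))\le r(u)$. If $x$ has period $2\pi/\omega$ and zero mean, then also $d\omega\,r(x)\le r(u)$.*

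*Proof.* Assume $r=r(x)>0$. Take times $T\to\infty$ along which the average of $x^2$ tends to $r^2$ and the averages of $\dot x^2$, $x^4$ and $u^2$ converge. Denote the limits by $\langle\cdot\rangle$, and write $\langle\dot x^2\rangle=\nu^2r^2$ and $\beta\langle x^4\rangle=\kappa r^2$. By the Cauchy–Schwarz inequality, $\kappa\ge\beta r^2$.

Multiply (2) by $\dot x$ and by $x$, and average. The boundary terms vanish by Lemma 1, so

$$\langle x\dot x\rangle=0,\qquad\langle u\dot x\rangle=d\nu^2r^2,\qquad\langle ux\rangle=\chi r^2,\qquad \chi=\omega_0^2+\kappa-\nu^2.$$

Expanding $\langle(u-d\dot x-\chi x)^2\rangle\ge0$ gives

$$r(u)^2\ge r^2(\chi^2+d^2\nu^2)\ge r^2g(\omega_0^2+\kappa)^2\ge\psi(r)^2.$$

In the periodic case, Wirtinger's inequality gives $\nu\ge\omega$. ∎

We now turn to periodic responses. Let $\tau=\omega t$, and let $\mathcal W$ be the space of real functions

$$x=\sum_{k\ \mathrm{odd}}\hat x(k)e^{ik\tau},\qquad\|x\|=\sum_k|\hat x(k)|<\infty.$$

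This norm is submultiplicative and $\|\cos\tau\|=1$. The linear part of (2) is the operator $L$ that multiplies $\hat x(k)$ by $P_k$. Let $Q$ remove the harmonics $k=\pm1$. For $v=Qv$, let $N(v)$ be twice the coefficient of $e^{i\tau}$ in $(\cos\tau+v)^3$. Write

$$x_n=A_n[\cos(\tau-\theta_n)+v_n(\tau-\theta_n)],\qquad v_n=Qv_n,\qquad s_n=\beta A_n^2,$$

so that $s_0=\beta f^2/\delta^2$ and $v_0=0$. Set $Z(s,v)=P_1+sN(v)$ and $(R_Zv)(\tau)=|Z|\,v(\tau+\arg Z)$. Separating the first harmonic from the others turns (1), without approximation, into

$$s_n|Z|^2=\delta^2s_{n-1},\qquad\theta_n-\theta_{n-1}=\arg Z, \tag{4}$$

$$Lv_n+s_nQ(\cos\tau+v_n)^3=R_Zv_{n-1}, \tag{5}$$

where $Z=Z(s_n,v_n)$. The recursion of [8] results from putting $v_n=0$ in (4) and dropping (5). We shall eliminate $v_n$ exactly.

Choose $S>0$, put $m=|P_3|$ and $\mu=\max_{0\le s\le S}|P_1+\frac34s|$, and assume

$$3\omega\ge\omega_0,\qquad 0<\sigma:=\frac{S}{m-\mu}\le\frac1{10}. \tag{6}$$

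Call a periodic response *regular* if $0<s_n\le S$ and $\|v_n\|\le\sigma/2$ for all $n\ge1$. The same term applies to a *travelling wave* $x_n=X(\tau-n\alpha)$, which is a solution of (4) and (5) with $(s_n,v_n)$ constant.

**Lemma 3.** *Under (6) there are Lipschitz functions $Z_n:[0,S]\to\mathbb C$, for $1\le n\le\infty$, independent of $f$, and a number $\rho<1$, such that*

$$\left|Z_n(s)-P_1-\tfrac34s\right|\le\tfrac12\sigma s,\qquad\left|Z_n'-\tfrac34\right|\le\tfrac{15}8\sigma\ \text{a.e.},\qquad|Z_n-Z_\infty|\le C\rho^n. \tag{7}$$

*Regular responses correspond one-to-one to sequences in $(0,S]$ satisfying*

$$s_n|Z_n(s_n)|^2=\delta^2s_{n-1}. \tag{8}$$

*Up to time shifts, regular travelling waves correspond to the roots of $|Z_\infty(s)|=\delta$ in $(0,S]$. In both cases $\|dv_n/d\tau\|\le\frac32\sigma$.*

*Proof.* Put $\eta=\sigma/2$, $\ell=5\sigma/4$ and $\bar\mu=\mu+0.05S$. Let $B=\{v=Qv:\|v\|\le\eta\}$, and let $\Delta$ denote the difference between two values of a quantity.

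Since $3\omega\ge\omega_0$, the number $|P_k/k|^2=d^2\omega^2+(k\omega^2-\omega_0^2/k)^2$ increases for $k\ge3$. Thus

$$|P_k|\ge|k|m/3\qquad(|k|\ge3). \tag{9}$$

The linear part of $N$ is $\frac32\hat v(3)$, whose modulus is at most $\frac34\|v\|$. Expanding the cube and using $\eta\le0.05$, we obtain on $B$

$$\left|N-\tfrac34\right|\le\|v\|,\qquad|\Delta N|\le1.06\|\Delta v\|,$$

$$\|Q(\cos\tau+v)^3\|\le0.41,\qquad\|\Delta Q(\cos\tau+v)^3\|\le3.31\|\Delta v\|.$$

For $0<s\le S$ it follows that $|Z|\le\bar\mu$ and $|\Delta Z|\le0.8|\Delta s|+1.06S\|\Delta v\|$.

Let $\mathcal H$ be the set of maps $h:(0,\infty)\to B$ with $\|\Delta h\|\le\ell|\Delta\log s|$. It is complete in the supremum metric. For $0<s\le S$, $v\in B$ and $h\in\mathcal H$, define

$$\mathcal T(s,v,h)=L^{-1}\left[R_Z\,h\!\left(s|Z|^2/\delta^2\right)-sQ(\cos\tau+v)^3\right],\qquad Z=Z(s,v),$$

with the first term taken as zero if $Z=0$. The bracket has norm at most $\bar\mu\eta+0.41S$. This is less than $m\eta$, because $(m-\bar\mu)\eta=S(0.5-0.025\sigma)$. By (9), $\mathcal T\in B$ and $\|d\mathcal T/d\tau\|\le3\eta$.

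Compare two triples $(s,v,h)$ and $(\tilde s,\tilde v,\tilde h)$, labelled so that $|\tilde Z|\le|Z|$. The map $Z\mapsto|Z|e^{ik\arg Z}$ is $|k|$-Lipschitz. Hence, by (9), replacing $R_Z$ by $R_{\tilde Z}$ changes $m\mathcal T$ by at most $3\eta|\Delta Z|$. Next, $|\tilde Z|\log|Z/\tilde Z|\le|\Delta Z|$. So changing $h$ and its argument then contributes at most

$$2\ell|\Delta Z|+\bar\mu\ell|\Delta\log s|+\bar\mu\|h-\tilde h\|_\infty.$$

The cubic term contributes at most $0.41|\Delta s|+3.31S\|\Delta v\|$. Using $3\eta+2\ell\le0.4$ and $|\Delta s|\le S|\Delta\log s|$, we arrive at

$$m\|\Delta\mathcal T\|\le3.74S\|\Delta v\|+(\bar\mu\ell+0.73S)|\Delta\log s|+\bar\mu\|h-\tilde h\|_\infty. \tag{10}$$

Also, by (6),

$$m-3.74S\ge\bar\mu+0.62S/\sigma. \tag{11}$$

Thus $v\mapsto\mathcal T(s,v,h)$ is a contraction of $B$. Call its fixed point $(\Gamma h)(s)$, and extend $\Gamma h$ as a constant for $s\ge S$. Since $0.62\ell/\sigma>0.73$, (10) and (11) show that $\Gamma h\in\mathcal H$. They also show that $\Gamma$ is a contraction with ratio $\rho=\bar\mu/(\bar\mu+0.62S/\sigma)$.

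Let $h_n=\Gamma^n0$, let $h_\infty$ be the fixed point of $\Gamma$, and put $Z_n(s)=Z(s,h_n(s))$, with $Z_n(0)=P_1$. The first and third bounds in (7) are immediate. The second follows from $\min(s,\tilde s)|\Delta\log s|\le|\Delta s|$ and $\eta+1.06\ell\le\frac{15}8\sigma$.

Suppose $v_{n-1}=h_{n-1}(s_{n-1})$, as is true for $n=1$. Given (4), equation (5) says that $v_n=\mathcal T(s_n,v_n,h_{n-1})$, that is, $v_n=h_n(s_n)$. Induction gives the correspondence with (8).

Similarly, a root of $|Z_\infty|=\delta$ gives a wave with $v=h_\infty(s)$. Conversely, if $(s,v)$ is a regular wave, then $h(s)=v$ implies $(\Gamma h)(s)=v$. Iterating from the constant map $h\equiv v$ gives $h_\infty(s)=v$. ∎

### B. Analysis of the effect of the coupling

#### 1. Arbitrary signals

**Theorem 1.** *One has $r(x_n)\to0$ for every bounded continuous input $x_0$ and all initial conditions if and only if $\delta\le\delta_*$. For $\delta>\delta_*$, every solution satisfies $\limsup_nr(x_n)\le\bar r$, where $g(\omega_0^2+\beta\bar r^2)=\delta$.*

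*Proof.* Lemma 2 gives $r(x_n)\le\psi^{-1}(\delta r(x_{n-1}))$. The map $r\mapsto\psi^{-1}(\delta r)$ is increasing and lies below the diagonal for large $r$. Its iterates therefore converge to a fixed point. The fixed points are $0$ and, if $\delta>\delta_*$, also $\bar r$. This proves the decay and the bound.

Now let $\delta>\delta_*$. Choose $\omega_1>0$ on the increasing branch of $|P|$ with $|P(\omega_1)|=\delta$. Then $|P(k\omega_1)|>\delta$ for $k\ge3$. A travelling wave of frequency $\omega$ must satisfy

$$v=L^{-1}\left[\delta v(\tau+\alpha)-sQ(\cos\tau+v)^3\right],\qquad P(\omega)+sN(v)=\delta e^{i\alpha}.$$

For $\omega$ near $\omega_1$ and small $s$, the first equation is solved by contraction, with $v=O(s)$ continuous in $(\omega,\alpha)$. At $s=0$ the second has the solution $(\omega_1,\arg P(\omega_1))$. This solution is nondegenerate, because the curve $P$ crosses the circle of radius $\delta$ transversally. By Brouwer degree it persists for small $s>0$. The resulting wave does not decay. ∎

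For $d^2\le2\omega_0^2$ these formulas read

$$\delta_*=d\sqrt{\omega_0^2-d^2/4},\qquad\bar r^2=\frac{\delta^2-\delta_*^2}{\beta d^2}.$$

The bound holds for inputs of any size, whether or not the motion is periodic. Lemma 2 also shows that for $\delta<d\omega$ every zero-mean response of period $2\pi/\omega$ decays geometrically.

#### 2. The limiting wave

Put $\gamma=\delta_c$ in Case 2 below, and $\gamma=\delta$ otherwise. In addition to (6), assume

$$\max\left(\delta,\,f\sqrt{\beta/S}\right)<\left|P_1+\tfrac34S\right|-\tfrac12\sigma S, \tag{12}$$

$$d\omega+\tfrac12\sigma S<\gamma\sqrt{1-\tfrac{25}4\sigma^2}. \tag{13}$$

Condition (12) keeps the amplitudes within range. Condition (13) keeps $\gamma$ away from the value $d\omega$, at which $A_{L+}$ and $A_{L-}$ merge.

**Theorem 2.** *Under (6), (12) and (13), regular responses exist. The amplitude $A$ of any regular travelling wave satisfies*

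$$\Big|\,\left|P_1+\tfrac34\beta A^2\right|-\delta\,\Big|\le\frac{0.41\,\beta^2A^4}{m-\delta}. \tag{14}$$

***Case 1: $\delta>\delta_c$.*** *Up to time shifts there is exactly one regular travelling wave $X(\tau-n\alpha)$, and it does not depend on $f$. For every regular response there are $\theta$ and $\varrho<1$ such that*

$$\|x_n-X(\tau-n\alpha-\theta)\|\le C\varrho^n.$$

***Case 2: $\omega<\omega_0$ and $\delta\le\delta_c$.*** *Every regular response tends to zero. At $\delta=\delta_c$,*

$$A_n^2\sim\frac{2\delta_c^2}{3\beta(\omega_0^2-\omega^2)\,n}.$$

***Case 3: $\omega>\omega_0$ and $\delta<\delta_c$.*** *Suppose that $D=\omega^2-\omega_0^2\le\min\left(\frac34S,\ d\omega-\frac12\sigma S\right)$. Then there are exactly two regular waves, and the regular response is unique. There is an $f_c>0$ such that the response tends to zero for $f<f_c$, and to the larger wave for $f>f_c$. The number $y=\beta f_c^2/\delta^2$ satisfies $y<\frac43D$ and*

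$$\Big|\,\left|P_1+\tfrac34y\right|-\delta\,\Big|\le\tfrac12\sigma y.$$

*Finally, let $q=\omega/d$ and $\Lambda=\frac12\big[q^2-\frac34+\sqrt{(q^2+\frac34)^2+9q^2}\big]$. If*

$$\Lambda\left(1+\tfrac32\sigma\right)^2S<\omega_0^2, \tag{15}$$

*then the regular response is unique, and every solution of (1) converges to it at each site as $t\to\infty$.*

*Proof.* By (7) and (12), $|Z_n(S)|>\delta$ and $S|Z_n(S)|^2>\beta f^2$. The intermediate value theorem therefore solves (8) at every step.

For a wave, (5) gives $m\|v\|\le\delta\|v\|+0.41s$. Together with $|Z|=\delta$ and $|Z-P_1-\frac34s|\le s\|v\|$, this proves (14).

Next we count the roots of $|Z_\infty|=\gamma$. Put $\epsilon=\frac52\sigma\le\frac14$. By (7) and (13), $|\operatorname{Re}Z_\infty|>\epsilon\gamma$ at each root. By (7), wherever $Z_n\neq0$,

$$\left|\frac{d|Z_n|}{ds}-\frac34\,\frac{\operatorname{Re}Z_n}{|Z_n|}\right|\le\frac34\epsilon\quad\text{a.e.} \tag{16}$$

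Near a root, the slope of $|Z_\infty|$ thus has the sign of $\operatorname{Re}Z_\infty$ and is bounded away from zero. The same holds for $|Z_n|$ when $n$ is large. Moreover, $\operatorname{Re}Z_\infty$ is strictly increasing. Hence there is at most one downward crossing $s_-$, followed by at most one upward crossing $s_+$.

*Case 1.* Since $|Z_\infty(0)|<\delta<|Z_\infty(S)|$, the only root is $s_+$. Given $\varepsilon>0$, there are $\vartheta<1$ and $n_0\ge1$ such that, for $n\ge n_0$,

$$|Z_n|^2\le\vartheta\delta^2\ \text{ on }[0,s_+-\varepsilon],\qquad|Z_n|^2\ge\delta^2/\vartheta\ \text{ on }[s_++\varepsilon,S].$$

If $s_n\le s_+-\varepsilon$, then (8) gives $s_{n-1}\le\vartheta s_n$. Continuing backwards, $s_{n_0}\le\vartheta^{n-n_0}S$, which is false for large $n$. If $s_n\ge s_++\varepsilon$, the same argument gives $s_{n_0}\ge\vartheta^{n_0-n}\varepsilon$, which is also false for large $n$. Therefore $s_n\to s_+$.

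With $y_n=\log(s_n/s_+)$, equation (8) becomes

$$y_{n-1}=y_n+2\log\left(|Z_\infty(s_n)|/\delta\right)+O(\rho^n).$$

For large $n$ the middle term has the sign of $y_n$ and modulus at least $c|y_n|$. So $(1+c)|y_n|\le|y_{n-1}|+C\rho^n$, and $y_n$ decays exponentially. Consequently $v_n=h_n(s_n)$ and $\theta_n-\theta_{n-1}=\arg Z_n(s_n)$ converge exponentially. So does $\theta_n-n\alpha$, where $\alpha=\arg Z_\infty(s_+)$. Since $\|dX/d\tau\|<\infty$, the stated estimate follows.

*Case 2.* Here $\operatorname{Re}Z_\infty>0$, and the upward crossing of the level $\gamma=\delta_c$ occurs at $s=0$. Hence $|Z_\infty|>\delta$ on $(0,S]$, and the backward argument gives $s_n\to0$. By (5), $m\|v_n\|\le\bar\mu\|v_{n-1}\|+0.41s_n$, so $v_n\to0$ as well. At $\delta=\delta_c$ it follows that

$$\frac1{s_n}-\frac1{s_{n-1}}=\frac{|Z_n(s_n)|^2-\delta_c^2}{s_n|Z_n(s_n)|^2}\longrightarrow\frac{3(\omega_0^2-\omega^2)}{2\delta_c^2},$$

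which gives the asymptotic law.

*Case 3.* By (7) and (13), $|Z_\infty(\frac43D)|<\delta$. So both roots exist, with $s_-<\frac43D<s_+$.

We show that $F_n(s)=s|Z_n(s)|^2/\delta^2$ is strictly increasing. Write $a=\operatorname{Re}Z_n$. By (7), $a+D\ge0.7s$ and $|Z_n|\ge D$. By (16),

$$\delta^2F_n'\ge|Z_n|^2-\tfrac32s\,(\epsilon|Z_n|-a).$$

If the subtracted term is positive, it is at most

$$\tfrac{15}7(a+D)(\epsilon|Z_n|-a)\le\tfrac{15}{28}(D+\epsilon|Z_n|)^2<0.84|Z_n|^2.$$

Hence $F_n'>0$. The regular response is therefore unique, and each $s_n$ increases strictly with $f$.

For small $\varepsilon$ and large $n$, monotonicity makes both $(0,s_--\varepsilon]$ and $[s_-+\varepsilon,S]$ forward invariant. Unless $s_n\to s_-$, the sequence eventually stays in one such interval. The arguments above then give the limit $0$ or $s_+$, respectively.

Two sequences $s_n<\tilde s_n$ cannot both tend to $s_-$. Indeed, $|Z_n|$ decreases near $s_-$, so by (8) the ratio $\tilde s_n/s_n>1$ would eventually be nondecreasing. Thus a single value $f_c$ separates the limits $0$ and $s_+$.

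To locate it, take $s_0=y\le\frac43D$.

- If $|P_1+\frac34y|>\delta+\frac12\sigma y$, as holds for small $y$, then $F_n(y)>y$ for all $n\le\infty$. Hence $s_n<y<s_-$, and the limit is $0$.
- If $|P_1+\frac34y|<\delta-\frac12\sigma y$, as holds at $y=\frac43D$, then $s_n>y>s_-$, and the limit is $s_+$.

Both conditions are open, so neither holds at $f_c$.

*Attraction.* For a regular response, Lemma 3 gives

$$\beta\left[x_n^2+(\dot x_n/\omega)^2\right]\le\left(1+\tfrac32\sigma\right)^2S.$$

The quadratic form in (3), written in the variables $(X,\dot X/\omega)$, has largest eigenvalue $\Lambda$. So (15) implies (3) at every site. Lemma 1 and induction on $n$ complete the proof. ∎

Case 1 allows (8) to have several solutions, so it covers every regular branch when there is hysteresis. In Case 3 the theorem gives $f_c\approx\delta A_{L-}$, which is the criterion $\delta=f/A_1$ of [8]. Above resonance that criterion is therefore justified. Below resonance it fails, as the main example of [8] shows.

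**Corollary.** *Let $d=0.5$, $\omega_0=\beta=1$, $\omega=0.7$, $0<f\le0.37$ and $0<\delta\le0.76$. For all initial conditions, the signal dies out along the chain if and only if*

$$\delta\le\sqrt{0.3826}=0.6185\ldots$$

*For larger $\delta$ it converges to a travelling wave that does not depend on $f$.*

*Proof.* Take $S=0.24$. Then $m=\sqrt{12.7306}$, $\mu=\sqrt{0.5986}$ and $\sigma<0.086$. The right side of (12) exceeds $0.763$. In (13), the left side is below $0.361$ and the right side is above $0.6$. Since $\Lambda<3.105$, the left side of (15) is below $0.96$. Theorem 2 applies. ∎

For $f=0.1$, reference [8] gives the threshold $\delta_u=0.634$ and states that the nonzero limit is unstable when $\delta_c<\delta<\delta_u$. The Corollary shows that this limit is attracting. In that window the amplitude falls to a positive value below $A_1$.

The limits can be located directly from (14), because the two functions $|P_1+\frac34s|-\delta\pm0.41s^2/(m-\delta)$ increase on $[0,S]$. We obtain $0.135<A<0.137$ at $\delta=0.63$, and $0.353<A<0.364$ at $\delta=0.7$.

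#### 3. Weak signals and harmonic conversion

We now drop (6). For a small input $u\in\mathcal W$, the equation $x=L^{-1}(u-\beta x^3)$ has a solution with $\|x\|\le2\|u\|/\delta_w$, by contraction. This solution satisfies (3), so it attracts all motions. Thus there is an $r_0>0$ such that, as long as the preceding sites have norm at most $r_0$, the long-time response $x_n\in\mathcal W$ is the same for all initial conditions.

**Theorem 3.** *Fix $d$, $\omega_0$ and $\beta$. There is a set $\Omega\subset(0,\omega_0/7)$, possibly empty and with no accumulation point other than $0$, for which the following hold.*

*(a) If $\delta<\delta_w$ and $f$ is small, then $\|x_n\|$ decays exponentially.*

*(b) Let $\omega\notin\Omega$. For every $\delta>\delta_w$ outside a countable set, which does not accumulate at $\delta_w$, there is an $r>0$ such that, for all sufficiently small $f>0$, some site has $\|x_n\|>r$. The gain is therefore unbounded as $f\to0$.*

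*(c) Suppose also that $\delta_w=|P_k|$ for a single positive odd $k$, with $k\ge3$ and $k\omega<\omega_0$. For every $\delta$ slightly above $\delta_w$ and all sufficiently small $f>0$, one has $\liminf_n|\hat x_n(k)|>0$. All harmonics that are not multiples of $k$, including the input frequency, decay exponentially.*

*Proof.* Part (a) follows from $(\delta_w-\beta\|x_n\|^2)\|x_n\|\le\delta\|x_{n-1}\|$.

(b) Exclude the values $\delta=|P_j|$, and put $\lambda_j=\delta/P_j$. Let $k$ be the least positive odd integer with $|\lambda_k|>1$. Suppose that $\|x_n\|\le r$ for all $n$. We sum (1) forwards for the decaying harmonics and backwards for the growing ones:

$$\hat x_n(j)=\lambda_j^n\hat x_0(j)-\frac\beta{P_j}\sum_{l=1}^n\lambda_j^{n-l}\,\widehat{x_l^3}(j)\qquad(|\lambda_j|<1), \tag{17}$$

$$\hat x_n(j)=\frac\beta\delta\sum_{l>n}\lambda_j^{n+1-l}\,\widehat{x_l^3}(j)\qquad(|\lambda_j|>1). \tag{18}$$

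The numbers $|\lambda_j|$ stay away from $1$, so these sums define a bounded linear operator acting on the sequence $(x_l^3)$, in the norm $\sup_n\|x_n\|$. For small $r$, the equations with $n\ge1$ therefore have at most one solution in the ball of radius $r$.

If $k=1$, this solution is zero. That contradicts (18) at $n=0$, since $f\ne0$.

If $k\ge3$ and $f$ is small, the implicit function theorem gives the solution as a convergent power series in $f$. The term of order $f^j$ contains only harmonics of order at most $j$. Write its top coefficient at site $n$ as $(f/2)^j\delta^{n-1}y_{n,j}$. For odd $j<k$,

$$P_jy_{n,j}=y_{n-1,j}-\beta\delta^{2n-2}Y_{n,j},\qquad Y_{n,j}=\sum_{a+b+c=j}y_{n,a}y_{n,b}y_{n,c}. \tag{19}$$

Here $a,b,c$ are positive and odd, $y_{0,1}=1$, and $y_{0,j}=0$ for $j>1$. The input has no $k$th harmonic, so (18) at $n=0$ requires

$$0=(f/2)^kG_k(\delta)+O(f^{k+2}),\qquad G_k(\delta)=\sum_{n\ge1}(P_k\delta^2)^{n-1}Y_{n,k}.$$

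This is impossible for small $f>0$ unless $G_k(\delta)=0$.

To study the zeros, let $\delta_1=\min_{1\le j<k,\ j\ \mathrm{odd}}|P_j|$, so that $|P_k|<\delta<\delta_1$. Take any $\zeta\in(|P_k|,\delta_1)$ and allow complex $\delta$ with $|\delta|\le\zeta$. Induction on $j$ in (19) gives $|y_{n,j}|\le C\zeta^{-n}$. The $n$th term of $G_k$ is thus a polynomial in $\delta$ bounded by $C(|P_k|/\zeta)^n$. Hence $G_k$ is holomorphic in $|\delta|<\delta_1$, and its zeros are isolated whenever $b_k:=G_k(0)=Y_{1,k}$ is nonzero.

Each $b_k$ is a rational function of $\omega$. It does not vanish at $\omega=0$, where all its terms have the sign $(-1)^{(k-3)/2}$. So it has finitely many zeros. Since $|P(\nu)|$ increases for $\nu\ge\omega_0$, only indices with $(k-2)\omega<\omega_0$ can occur. Let $\Omega$ consist of the positive $\omega$ for which $b_k(\omega)=0$ for such an index. This set can accumulate only at $0$. Moreover,

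$$b_3=\frac1{P_1^3},\qquad b_5=-\frac{3\beta}{P_1^5P_3},\qquad b_7=\frac{3\beta^2}{P_1^7P_3}\left(\frac3{P_5}+\frac1{P_3}\right).$$

None of these vanishes for $\omega>0$, because $\operatorname{Im}(1/P_j)<0$. Hence $\Omega\subset(0,\omega_0/7)$.

The excluded values of $\delta$ are countable. They do not accumulate at $\delta_w$, since for $\delta$ just above $\delta_w$ the index $k$ is fixed and $\delta_1>\delta_w$. This proves (b).

(c) Put $a_n=2|\hat x_n(k)|$ and $w_n=\|x_n\|-a_n$. Let $m'>\delta_w$ be the minimum of $|P_j|$ over odd $j\ne\pm k$. From (1),

$$m'w_n\le\delta w_{n-1}+\beta\|x_n\|^3, \tag{20}$$

$$\Big|\,a_n\left|P_k+\tfrac34\beta a_n^2\right|-\delta a_{n-1}\Big|\le3\beta w_n\|x_n\|^2. \tag{21}$$

Also $\|x_n\|\le C\|x_{n-1}\|$ while the response is small. Fix a small $r_1$ and let $0<\delta-\delta_w\le r_1^3$. The constants below do not depend on $r_1$, $\delta$ or $f$.

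The region $a\le r_1$, $w\le r_1^2$ is forward invariant. For $w$ this follows from (20). If $a_n>r_1$, then (21) and $\operatorname{Re}P_k>0$ would give $r_1(\delta_w+cr_1^2)\le\delta r_1+Cr_1^4$, which is false for small $r_1$. For small $f$, the whole response lies in this region.

If $w_n>a_n$ for all $n$, then (20) gives $w_n\le w_{n-1}$. Hence $\|x_n\|\le2f/\delta$ for all $n$, contradicting (b) when $f$ is small. So $w_n\le a_n$ at some site. There $a_n>0$, since $x_n=0$ would force $x_0=0$.

Whenever $w_{n-1}\le a_{n-1}$, (20) and (21) give

$$w_n\le\left(\delta/m'+Cr_1^2\right)a_{n-1},\qquad a_n\ge\left(\delta/\delta_w-Ca_{n-1}^2\right)a_{n-1}.$$

Thus $w_n\le a_n$ from then on. In addition, $a_n\ge a_{n-1}/2$, and $a_n\ge a_{n-1}$ whenever $a_{n-1}^2\le(\delta/\delta_w-1)/C$. Hence $\liminf a_n>0$.

Finally, let $z_n$ be the norm of the harmonics that are not multiples of $k$. The cube of the remaining part of $x_n$ contains only multiples of $k$. Therefore $m'z_n\le\delta z_{n-1}+3\beta\|x_n\|^2z_n$, and $z_n$ decays exponentially. ∎

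Since $|P(\nu)|^2=(\nu^2-\omega_0^2+d^2/2)^2+\text{const}$, one has $\delta_w<\delta_c$ exactly when $5\omega^2<\omega_0^2-d^2/2$. For example, take $d=0.5$, $\omega_0=1$ and $\omega=0.3$. The single-harmonic theory predicts decay for all $\delta<\delta_c=0.922\ldots$. By Theorem 3(c), a weak input already produces an undamped signal at frequency $3\omega$ just above $\delta_w=0.488\ldots$.

## III. Coupled oscillators in two dimensions

In the square lattice of [8], the corner oscillator $(1,1)$ receives the signal. Every other oscillator $(j,l)$ receives $\delta$ times the average of those of $x_{j-1,l}$ and $x_{j,l-1}$ that exist.

Both upstream neighbours lie on the preceding antidiagonal. Hence $x_{j,l}=x_{j+l-1}$ is an exact solution whenever $(x_n)$ solves (1). This is the exact form of a symmetry noticed in [8]. Under (15), and in the setting of Theorem 3, Lemma 1 and induction on $j+l$ show that this solution attracts all others. Theorems 2 and 3 therefore carry over with $n=j+l-1$.

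Theorem 1 carries over as well. By Minkowski's inequality, the largest value $r_n$ of $r(x_{j,l})$ on the $n$th antidiagonal satisfies $\psi(r_n)\le\delta r_{n-1}$.

## IV. Randomly coupled and forced oscillators in two dimensions

Now retain each bond of this lattice independently with probability $p$, keeping its weight. Apply $f\cos\omega t$ to each site independently with probability $p'$. The initial conditions are arbitrary and deterministic.

**Proposition.** *At every site, $\mathbb E\,r(x_{j,l})\le\hat r$, where $\hat r$ is the largest root of*

$$\psi(\hat r)=p\delta\hat r+p'f/\sqrt2.$$

*If instead only the corner is forced and $p\delta\le\delta_*$, then $\mathbb E\,r(x_{j,l})\to0$ as $j+l\to\infty$.*

*Proof.* The function $\psi$ is continuously differentiable and convex. Convexity is clear where $\omega_0^2+\beta r^2\le d^2/2$. Elsewhere, $\psi''$ has the sign of $3\omega_0^2-\frac34d^2+2\beta r^2$, which is at least $\omega_0^2+d^2/4$.

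A bond entering $(j,l)$ is independent of the motion of the upstream neighbours. Lemma 2 and the inequalities of Minkowski and Jensen therefore give

$$\psi\big(\mathbb E\,r(x_{j,l})\big)\le p\delta\max_{\text{upstream}}\mathbb E\,r+p'f/\sqrt2.$$

Induction on $j+l$ proves the first claim. If only the corner is forced, the last term is absent at all other sites, and the iteration in Theorem 1 applies with $p\delta$ in place of $\delta$. ∎

## V. Conclusions

The full Duffing chain has three distinct thresholds. All bounded signals are extinguished precisely when $\delta\le\delta_*$. Weak sinusoids are amplified above $\delta_w$, possibly at a harmonic of the input frequency. In the region of Theorem 2, the response converges to a unique travelling wave above $\delta_c$, and (14) bounds the error of the single-harmonic amplitude. The criterion $\delta>f/A_1$ is approximately correct in the bistable range above resonance, but it is not the propagation threshold below resonance.

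Some questions remain open. Theorem 2 requires the amplitude restriction (6) and excludes a neighbourhood of $\delta=d\omega$. Its attraction statement also requires (15). Outside that region we have the bound of Theorem 1, but no proof of convergence to a wave. We have also not decided whether the exceptional set $\Omega$ is empty.
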